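\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\setR{\mathbb{R}}
\def\Ex{\mathbb{E}}
\def\calA{\mathcal{A}}
\def\calE{\mathcal{E}}
\def\calG{\mathcal{G}}
\def\calL{\mathcal{L}}
\def\calQ{\mathcal{Q}}
\def\calX{\mathcal{X}}
\let\leq\leqslant
\let\geq\geqslant
\let\eps\varepsilon

\title{Decomposition of multiple packings with fewer holes than a grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\calX$ be a $k$-fold packing of the plane by connected compact sets, any $n$ of which determine at most $f(n)$ holes.
For arc-connected sets and $f(n)=o(n^2)$, Pach and Walczak split $\calX$ into a bounded number of packings, with a bound that is more than doubly exponential in $k$.
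We prove that $O_f(k)$ packings suffice, and that the only condition needed is $f(m)<\lfloor(m-2)^2/4\rfloor$ for a single value of $m$.
For every other $f$, no bound exists even for $k=2$.
The main tool is a random sampling inequality for holes, which we prove using sheaf cohomology.
\end{abstract}

\maketitle

\section{Introduction}

A family of sets is a \emph{$k$-fold packing} if no point is covered by more than $k$ of its members, and a \emph{packing} if its members are pairwise disjoint.
Families are indexed, so a set may be repeated.
A classical question asks how many packings are needed to decompose a $k$-fold packing.
The answer is at least $k$ once some point is covered $k$ times, and Pach \cite{Pac80} showed that it is $O(k)$ for fat convex bodies.

In graph-theoretic terms, the question concerns the chromatic number of the \emph{intersection graph}, whose vertices are the members of the family and whose edges are the intersecting pairs.
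Some restriction on the family is necessary: Pawlik et al.\ \cite{PKK14}, building on work of Burling \cite{Bur65}, found families of segments whose intersection graphs are triangle-free and have arbitrarily large chromatic number.

Pach and Walczak \cite{PaW16} proposed a topological restriction.
A \emph{hole} of a compact set $X\subseteq\setR^2$ is a bounded component of $\setR^2\setminus X$, and the holes \emph{determined} by a finite family are those of its union.
Given a function $f$ from the positive integers to the nonnegative integers, consider the $k$-fold packings by connected compact sets in the plane in which, for every $n$, any $n$ members determine at most $f(n)$ holes.
Let $p_f(k)$ be the least number of packings that suffices to decompose each of them, or $\infty$ if there is no such number.
The main theorem of \cite{PaW16} states, for arc-connected sets, that $p_f(k)$ is finite whenever $f(n)=o(n^2)$.

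We characterize the functions $f$ for which $p_f(k)$ is finite, and we find its order of growth in $k$ for all of them.
The threshold is the number of holes in a balanced grid of $n$ horizontal and vertical segments,
\[g(n)=\lfloor n^2/4\rfloor-n+1=\lfloor(n-2)^2/4\rfloor.\]

\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ such that the following holds for every $f$.
\begin{enumerate}
\item If $f(m)<g(m)$ for some $m$, then $k\leq p_f(k)\leq Cm^2k$ for all $k$.
\item If $f(n)\geq g(n)$ for all $n$, then $p_f(2)=\infty$.
\end{enumerate}
\end{theorem}

The upper bound comes from a stronger statement about degrees.
Call a family \emph{tame} if it consists of nonempty connected compact sets in the plane and each of its finite subfamilies determines finitely many holes.

\begin{theorem}
\label{thm:degree}
Let $k\geq2$, $m\geq4$ and $0<\eps\leq1/4$.
Let $\calX$ be a nonempty finite tame $k$-fold packing, any $m$ members of which determine at most $g(m)-\eps m^2$ holes.
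Then the intersection graph of $\calX$ has a vertex of degree smaller than
\[Ckm\cdot\min\{1/\eps,\,m\},\]
where $C$ is an absolute constant.
\end{theorem}

For natural subquadratic functions, this also gives the correct dependence on $f$.

\begin{corollary}
\label{cor:power}
Let $f(n)=\lfloor\lambda n^\alpha\rfloor$ with $\lambda\geq1$ and $0\leq\alpha<2$.
Then $p_f(k)=\Theta(\lambda^{1/(2-\alpha)}k)$ for $k\geq2$, with constants depending only on $\alpha$.
\end{corollary}

The bound obtained in \cite{PaW16} is more than doubly exponential in $k$ already for linear $f$.
Micek and Pinchasi \cite{MiP} proved the bound $O(k)$ under the stronger assumption that the \emph{boundary} of the union of any $n$ members has $O(n)$ vertices.
We know of no later improvement of either result under assumptions on holes alone.
The argument in \cite{MiP} uses the sampling method of Clarkson and Shor \cite{ClS89}.
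That method applies to a boundary vertex because two sets define it and at most $k-2$ others can cover it.
A hole need not be defined by a bounded number of sets.
Our main step is to show that the Clarkson--Shor inequality holds for holes nevertheless.

The factor $\min\{1/\eps,m\}$ in Theorem~\ref{thm:degree} is not an artifact of the proof.
The bound is tight in all three parameters, up to a polylogarithmic factor in $m$.

\begin{theorem}
\label{thm:lower}
There is an absolute constant $m_0$ such that, for all $k\geq4$, $m\geq m_0$ and $0<\eps\leq1/64$, some family of polygonal arcs satisfies the assumptions of Theorem~\ref{thm:degree} and has an intersection graph of minimum degree at least $km\cdot\min\{1/\eps,m\}/(64\log_2^{16}m)$.
\end{theorem}

We do not know how much of the polylogarithmic factor is necessary.
Also, Theorem~\ref{thm:lower} concerns degrees, and we do not determine how the ratio $p_f(k)/k$ depends on $f$ when $f$ stays close to $g$.

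In Section~\ref{sec:linear}, we state the sampling inequality and use it to settle the case of linear $f$.
The inequality is proved in Section~\ref{sec:holes}, and Theorem~\ref{thm:degree} in Section~\ref{sec:proof}.
Section~\ref{sec:sharp} contains the constructions and completes the proofs of the other statements above.

\section{The case of linearly many holes}
\label{sec:linear}

For linear $f$, we get an explicit bound with a short proof.

\begin{proposition}
\label{prop:linear}
Let $k\geq2$, and let $X_1,\ldots,X_n$ be a tame $k$-fold packing in which, for every $t$, any $t$ members determine at most $\lambda t$ holes.
Then at most $3(\lambda+1)(k-1)n$ pairs of members intersect.
\end{proposition}

Write $h(X)$ for the number of holes and $b(X)$ for the number of connected components of a compact set $X$.
Given $X_1,\ldots,X_n$, put $[n]=\{1,\ldots,n\}$ and
\[X(R)=\bigcup_{i\in R}X_i\quad\text{for }R\subseteq[n],\qquad c_r=\sum_{J\subseteq[n],\ |J|=r}b\Bigl(\bigcap_{i\in J}X_i\Bigr).\]
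Thus $c_r$ is at least the number of $r$-tuples with a common point.

\begin{theorem}
\label{thm:sampling}
Let $2\leq k\leq n$, and let $X_1,\ldots,X_n$ be a tame $k$-fold packing.
Let $R$ be a random subset of $[n]$ whose distribution is invariant under permutations of $[n]$.
Put
\[\pi=\Pr\bigl(R\cap[k]=\{1,2\}\bigr),\qquad\Phi=\Ex\bigl[h(X(R))+|R|-b(X(R))\bigr].\]
Then $\pi c_2\leq\Phi$ and $\pi c_3\leq(k-2)\Phi$.
\end{theorem}

For $k=2$ and $R=[n]$, the first inequality is the bound for $2$-fold packings that Pach and Walczak \cite{PaW16} derive from Euler's formula.
The second one is of fractional Helly type; see Kalai and Pat\'akov\'a \cite{KaP20} for related inequalities for planar sets.

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
The claim is trivial for $n<k$.
Otherwise, include each index in $R$ independently with probability $p=1/(k-1)$.
Then $\pi=p^2(1-p)^{k-2}\geq p^2/3$ and $\Phi\leq(\lambda+1)pn$.
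Theorem~\ref{thm:sampling} gives $c_2\leq3(\lambda+1)n/p$.
\end{proof}

\section{Lower bounds on the number of holes}
\label{sec:holes}

Throughout this section, $X_1,\ldots,X_n$ is a tame $k$-fold packing with $k\geq2$, contained in a closed disc $D$.
We attach to each point a vector space with one coordinate for every set containing it, and we filter the exterior powers of this space by generic vectors.
This use of exterior algebra goes back to Kalai's upper bound theorem for convex sets \cite{Kal84}.
Counting the components of intersections separately is the idea behind the multinerve of Colin de Verdi\`ere, Ginot and Goaoc \cite{CGG14}.

All sheaves are sheaves of real vector spaces on $D$.
Put $\beta^q(\calA)=\dim H^q(D,\calA)$.
Call $\calA$ \emph{finite} if $\sum_q\beta^q(\calA)<\infty$, and in that case let $\chi(\calA)=\sum_q(-1)^q\beta^q(\calA)$.
For a locally closed set $Z\subseteq D$, let $\setR_Z$ be the constant sheaf on $Z$ extended by zero.
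We use three standard facts \cite{God58,Spa66}.
\begin{enumerate}
\item[(F1)] Since $D$ has covering dimension $2$, we have $\beta^q(\calA)=0$ for all $\calA$ and all $q\geq3$.
\item[(F2)] For compact $X\subseteq D$, the cohomology of $\setR_X$ is the \v{C}ech cohomology of $X$.
Hence $\beta^0(\setR_X)=b(X)$ and, by Alexander duality, $\beta^1(\setR_X)=h(X)$ and $\beta^2(\setR_X)=0$.
\item[(F3)] A short exact sequence $0\to\calA'\to\calA\to\calA''\to0$ induces a long exact sequence in cohomology.
In particular, $\beta^0(\calA)\leq\beta^0(\calA')+\beta^0(\calA'')$.
If two of the sheaves are finite, then so is the third, and $\chi(\calA)=\chi(\calA')+\chi(\calA'')$.
\end{enumerate}

For $x\in D$, let $I(x)=\{i\colon x\in X_i\}$.
For $I\subseteq[n]$, let $Z_I=\{x\in D\colon I(x)=I\}$.
These sets are locally closed and partition $D$, and $Z_I=\emptyset$ for $|I|>k$.

\begin{lemma}
\label{lem:euler}
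Every sheaf $\setR_{Z_I}$ is finite.
If the restriction of a sheaf $\calA$ to each $Z_I$ is constant of finite rank $r_I$, then $\calA$ is finite and $\chi(\calA)=\sum_Ir_I\,\chi(\setR_{Z_I})$.
\end{lemma}

\begin{proof}
List the sets $Z_I$ in order of nondecreasing $|I|$.
The union of any initial segment of the list is open in $D$, because $I(y)\subseteq I(x)$ for all $y$ close to $x$.
Restricting $\calA$ to these open sets and extending by zero gives a filtration of $\calA$ with successive quotients $(\setR_{Z_I})^{r_I}$.
By (F3), the second assertion follows from the first.

We prove the first by induction on $|I|$.
The kernel of the surjection $\setR_D\to\setR_{X([n]\setminus I)}$ is finite, by tameness, (F2) and (F3).
The quotients in its filtration are the sheaves $\setR_{Z_J}$ with $J\subseteq I$.
Those with $J\neq I$ are finite by induction, so $\setR_{Z_I}$ is finite as well.
\end{proof}

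Let $\calE=\bigoplus_{i=1}^n\setR_{X_i}$.
Its stalk at $x$ is $\setR^{I(x)}$.
Its $r$th exterior power is the direct sum of the sheaves $\setR_{\bigcap_{i\in J}X_i}$ over all $J$ with $|J|=r$.
Therefore
\[\beta^0(\calE)=n,\qquad\beta^0(\Lambda^r\calE)=c_r.\]
For $a\in[k]$, let $\theta_a$ be the global section of $\calE$ whose $i$th coordinate is the constant $i^{a-1}$.
At a point covered by exactly $d$ sets, $\theta_1,\ldots,\theta_d$ form a basis of the stalk, since their determinant is a Vandermonde determinant.

For $j\in[k]$, let $\calG_j$ be the image of the map $(\setR_D)^j\to\calE$ given by $\theta_1,\ldots,\theta_j$, and put
\[\calQ_j=\calE/\calG_j,\qquad q_j=\beta^0(\calQ_j).\]
On $Z_I$, the sheaves $\calG_j$ and $\calQ_j$ are constant of ranks $\min\{|I|,j\}$ and $\max\{|I|-j,0\}$, respectively.
By Lemma~\ref{lem:euler}, these sheaves are finite, and so are the sheaves $\Lambda^r\calE$.

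\begin{lemma}
\label{lem:filtration}
Let $q=q_1+\cdots+q_{k-1}$.
Then $c_2\leq q$ and $c_3\leq(k-2)q$.
\end{lemma}

\begin{proof}
Fix $r\in\{2,3\}$.
Order the $(r-1)$-element subsets $A$ of $[k-1]$ lexicographically, and let $\theta_A$ be the wedge product of the $\theta_a$ with $a\in A$.
Define subsheaves of $\Lambda^r\calE$ by
\[\calL_A=\sum_{A'\leq A}\theta_{A'}\wedge\calE,\qquad\calL_A^-=\sum_{A'<A}\theta_{A'}\wedge\calE.\]
Let $j=\max A$.
The map $s\mapsto\theta_A\wedge s$ sends $\calE$ onto $\calL_A/\calL_A^-$, and it annihilates $\theta_a$ for every $a\leq j$.
This is clear for $a\in A$.
For $a\notin A$, we have $\theta_A\wedge\theta_a=\pm\theta_{A'}\wedge\theta_j$ with $A'=(A\setminus\{j\})\cup\{a\}<A$.
We thus obtain surjections $\calQ_{\max A}\to\calL_A/\calL_A^-$.

Consider a point covered by exactly $d\leq k$ sets.
The stalk of $\Lambda^r\calE$ has the basis $\theta_{a_1}\wedge\cdots\wedge\theta_{a_r}$ with $a_1<\cdots<a_r\leq d$.
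So the filtration exhausts the stalk, and the dimensions of its quotients add up to $\binom dr$.
Counting the $r$-subsets of $[d]$ by their $r-1$ smallest elements gives
\[\sum_A\max\{d-\max A,\,0\}=\binom dr.\]
Hence each surjection is bijective on every stalk, and so it is an isomorphism.
By (F3), $c_r\leq\sum_Aq_{\max A}$.
Each $j\in[k-1]$ is the maximum of one set $A$ if $r=2$, and of $j-1\leq k-2$ sets if $r=3$.
\end{proof}

The next lemma is where the dimension of the plane matters.

\begin{lemma}
\label{lem:plane}
For every $j\in[k]$, we have $\chi(\calG_j)\leq n-q_j$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the kernel of $(\setR_D)^j\to\calG_j$.
Since $H^2(D,(\setR_D)^j)=0$ and $H^3(D,\mathcal K)=0$, we have $\beta^2(\calG_j)=0$.
The exact sequence
\[0\to H^0(D,\calG_j)\to H^0(D,\calE)\to H^0(D,\calQ_j)\to H^1(D,\calG_j)\]
now gives $q_j\leq n-\beta^0(\calG_j)+\beta^1(\calG_j)=n-\chi(\calG_j)$.
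\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
For $j\in[k]$, let $u_j=\Pr(R\cap[j]=\{j\})$.
Put $w_k=u_k$ and $w_j=u_j-u_{j+1}$ for $j<k$.
By symmetry, $u_{j+1}=\Pr(R\cap[j+1]=\{j\})$, so
\[w_j=\Pr\bigl(R\cap[j+1]=\{j,j+1\}\bigr)\geq\pi\qquad\text{for }j<k.\]
Moreover, $\sum_jw_j=u_1=\Ex|R|/n$.
For every $I$ with $|I|\leq k$, we have
\[\Pr(R\cap I\neq\emptyset)=\sum_{j=1}^{|I|}u_j=\sum_{j=1}^kw_j\min\{|I|,j\}.\]
The sheaf $\setR_{X(R)}$ has rank $1$ on $Z_I$ if $R\cap I\neq\emptyset$, and rank $0$ otherwise.
By (F2) and Lemmas~\ref{lem:euler} and~\ref{lem:plane},
\[\Ex\bigl[b(X(R))-h(X(R))\bigr]=\sum_I\Pr(R\cap I\neq\emptyset)\,\chi(\setR_{Z_I})=\sum_{j=1}^kw_j\,\chi(\calG_j)\leq\Ex|R|-\pi q.\]
Thus $\pi q\leq\Phi$, and Lemma~\ref{lem:filtration} completes the proof.
\end{proof}

We also need a bound that involves no sampling.

\begin{lemma}
\label{lem:holes}
For $n\geq1$, we have $h(X_1\cup\cdots\cup X_n)\geq c_2-c_3-n+1$.
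\end{lemma}

\begin{proof}
The vector $\theta_1$ is nonzero in every nonzero stalk of $\calE$.
Hence multiplication by $\theta_1$ gives an exact sequence $0\to\calQ_1\to\Lambda^2\calE\to\Lambda^3\calE$, and so $c_2\leq q_1+c_3$.
Since $\calG_1\cong\setR_{X([n])}$, Lemma~\ref{lem:plane} gives $q_1\leq n-1+h(X([n]))$.
\end{proof}

\section{Proof of Theorem \ref{thm:degree}}
\label{sec:proof}

We first locate a dense part of the intersection graph, and then apply the results of Section~\ref{sec:holes} to it.
A \emph{string graph} is the intersection graph of finitely many curves in the plane.
The intersection graph of a finite tame family is a string graph: the sets can be replaced by small open neighborhoods, and these by curves inside them.
The \emph{incomparability graph} of a partial order joins the pairs of incomparable elements.

\begin{theorem}[Fox, Pach, Suk {\cite[Corollary 3.2]{FPS}}]
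\label{thm:fps}
There is an absolute constant $\delta>0$ such that every string graph of average degree at least $d\geq1$ has a subgraph, not necessarily induced, that is an incomparability graph with $v\geq\delta d$ vertices and at least $\delta v^2$ edges.
\end{theorem}

This result combines a theorem of Fox and Pach \cite{FoP12} with the fact that string graphs with $t$ edges have balanced separators of size $O(\sqrt t)$.
The latter was stated by Lee \cite{Lee17}.
His argument has a gap, and a correct proof was given by Davies, Rz\k{a}\.zewski, Spalding-Jamieson and Walczak \cite{DRSW}.

The following lemma is a relative of Tomon's theorem on complete multipartite subgraphs of incomparability graphs \cite{Tom24}; see also \cite[Lemma 3.3]{FPS}.

\begin{lemma}
\label{lem:dense}
There is an absolute constant $\gamma>0$ such that every string graph of minimum degree $d\geq1$ has a set $W$ of at least $\gamma d$ vertices with one of the following properties:
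\begin{enumerate}
\item at least $3/4$ of the pairs in $W$ are edges;
\item $W$ splits into two halves of equal size such that all pairs between the halves are edges.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\delta^2d\geq15$, as otherwise a single edge will do.
Take the partial order on $v$ elements provided by Theorem~\ref{thm:fps}.
At least $\delta v$ of its elements $u$ are incomparable to at least $\delta v$ elements each.
Fix such a $u$, let $S$ be the set of elements incomparable to it, and let $s=|S|\geq15$.
Call an element of $S$ \emph{low} if fewer than $s/30$ elements of $S$ lie below it, and \emph{high} if fewer than $s/30$ lie above it.

If the set $W$ of low elements has size at least $s/3\geq5$, then it contains fewer than $|W|s/30\leq|W|^2/10\leq\frac14\binom{|W|}2$ comparable pairs, so it satisfies (1).
The same applies to the high elements.
Otherwise, at least $s/3$ elements are neither low nor high, and $S$ contains at least $s^3/2700$ chains $x<y<z$.

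We may assume that this last case occurs for every such $u$.
Then there are at least $\delta^4v^4/2700$ quadruples $(x,y,z,u)$ with $x<y<z$ and $u$ incomparable to $x$ and $z$.
Some pair $(x,z)$ occurs in at least $\delta^4v^2/2700$ of them.
Let $A$ be the set of elements strictly between $x$ and $z$, and let $B$ be the set of elements incomparable to both.
These sets are disjoint, and each has at least $\delta^4v/2700$ elements.
Any $y\in A$ and $u\in B$ are incomparable, since $y<u$ would imply $x<u$, and $u<y$ would imply $u<z$.
Subsets of $A$ and $B$ of size $\min\{|A|,|B|\}$ give (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $d$ be the minimum degree of the intersection graph; we may assume $d\geq1$.
Let $W=\{X_1,\ldots,X_n\}$ be given by Lemma~\ref{lem:dense}, so that $n\geq\gamma d$.
It suffices to prove that $n\leq32km\cdot\min\{1/\eps,m\}$.
The minimum is at least $4$, so we may assume $n\geq4km$.

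Apply Theorem~\ref{thm:sampling} to $W$ with a uniformly random $m$-element set $R$.
We have $\Phi\leq g(m)+m-1\leq m^2/4$ and
\[\pi\geq\frac{m(m-1)}{n(n-1)}\Bigl(1-\frac{(k-2)(m-2)}{n-2}\Bigr)\geq\frac{m^2}{2n^2}.\]
Hence $c_3\leq(k-2)n^2/2$.

For $R\subseteq[n]$, let $e(R)$ be the number of intersecting pairs in the subfamily indexed by $R$, and let $c_3(R)$ be the value of $c_3$ for this subfamily.
Lemma~\ref{lem:holes} and the assumption on holes give
\begin{equation}
\label{eq:deficit}
e(R)-c_3(R)\leq\lfloor m^2/4\rfloor-\eps m^2\qquad\text{whenever }|R|=m.
\end{equation}
Each random set $R$ used below contains any given triple with probability at most $(2m/n)^3$.
It therefore satisfies
\begin{equation}
\label{eq:triples}
\Ex\,c_3(R)\leq4(k-2)m^3/n.
\end{equation}

Suppose that $W$ has property (1).
For a uniformly random $m$-element set $R$, we have $\Ex\,e(R)\geq\frac34\binom m2\geq\frac9{32}m^2$.
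By \eqref{eq:deficit} and \eqref{eq:triples}, $m^2/32\leq4(k-2)m^3/n$.
Thus $n\leq128km$, as required.

Suppose that $W$ has property (2).
Form $R$ from $\lfloor m/2\rfloor$ random members of one half and $\lceil m/2\rceil$ random members of the other.
Then $e(R)\geq\lfloor m^2/4\rfloor$, so \eqref{eq:deficit} and \eqref{eq:triples} give $\eps m^2\leq4(k-2)m^3/n$.
Thus $n\leq4km/\eps$.

It remains to show that $n<8km^2$ in this case.
If not, choose $m$ random members from each half.
By \eqref{eq:triples}, some choice contains at most $\lfloor m/2\rfloor$ triples with a common point.
Deleting one member of each such triple leaves at least $\lceil m/2\rceil$ members in each half.
Among them, we find a set $R$ with $|R|=m$, $e(R)\geq\lfloor m^2/4\rfloor$ and $c_3(R)=0$, contrary to \eqref{eq:deficit}.
\end{proof}

For $k=2$, both cases are impossible once $n\geq8m$.
So the minimum degree is then $O(m)$ for every $\eps>0$, and Theorem~\ref{thm:lower} does not extend to $k=2$.

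\section{Sharpness of the bounds}
\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $f(m)<g(m)$.
Then $m\geq4$ and $f(m)\leq g(m)-1$.
The case $k=1$ is trivial.
For $k\geq2$, Theorem~\ref{thm:degree} with $\eps=1/m^2$ applies to every finite subfamily, so every finite subfamily can be colored greedily with at most $\lceil Cm^2k\rceil$ colors.
By compactness, the same holds for the whole family.
A family of $k$ segments with a common endpoint shows that $p_f(k)\geq k$.

For (2), take the triangle-free families of segments with unbounded chromatic number from \cite{PKK14} and place them far apart.
Together they form a $2$-fold packing that does not split into finitely many packings.
Consider $n$ of its members, whose intersection graph has $t$ edges and $c$ components.
By the nerve theorem, they determine $t-n+c$ holes.
Joining the components by $c-1$ new edges creates no triangle, so $t+c-1\leq\lfloor n^2/4\rfloor$ by Mantel's theorem.
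Hence there are at most $g(n)\leq f(n)$ holes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
Let $m=\max\{16,\lceil(16\lambda)^{1/(2-\alpha)}\rceil\}$.
Then $f(m)\leq m^2/16\leq g(m)-m^2/8$, and Theorem~\ref{thm:degree} with $\eps=1/8$ gives the upper bound as above.
For the lower bound, take $r=\lfloor\lambda^{1/(2-\alpha)}\rfloor$ pairwise crossing segments, no three through a point, and repeat each $\lfloor k/2\rfloor$ times.
Any $n$ members determine at most $\min\{n,r\}^2\leq\lambda n^\alpha$ holes, and any two members intersect.
\end{proof}

For Theorem~\ref{thm:lower}, we perturb a grid so that neighboring curves occasionally run together.
Such a contact may create a hole, but it destroys one for each crossing curve that passes through it.
The contacts are governed by random bits on a binary tree, as in the Kakeya-type construction of Bateman and Katz \cite{BaK08}.

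We use a standard tail bound.
If $\xi_1,\xi_2,\ldots$ are finitely many independent nonnegative variables with $\Ex\xi_i^2\leq\kappa\,\Ex\xi_i$ and $\mu=\sum_i\Ex\xi_i$, then
\begin{equation}
\label{eq:tail}
\Pr\Bigl(\sum_i\xi_i\leq\mu/2\Bigr)\leq e^{-\mu/(8\kappa)}.
\end{equation}
This follows from Markov's inequality for $\exp(-\sum_i\xi_i/(2\kappa))$ and the estimate $e^{-x}\leq1-x+x^2/2$ for $x\geq0$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m$ be large and $\ell=\log_2m$.
Let $B$ be the largest power of two not exceeding $m/\ell^8$, and let $M=2^L$ be the largest power of two not exceeding $\min\{1/\eps,B\}$.
Then $M\geq64$ and $L+1\leq\ell$.
We construct a $4$-fold packing of $BM$ \emph{horizontal} and $BM$ \emph{vertical} curves, each meeting all curves of the other kind, in which any $m$ or fewer curves determine at most
\begin{equation}
\label{eq:goal}
m^2/4-2m^2/M\leq m^2/4-m-\eps m^2\leq g(m)-\eps m^2
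\end{equation}
holes.
Repeating each curve $\lfloor k/4\rfloor\geq k/8$ times then proves the theorem, since $BM\geq m\cdot\min\{1/\eps,m\}/(8\ell^{16})$.

\smallskip\noindent\emph{The construction.}
Take $B$ disjoint horizontal strips and $B$ disjoint vertical strips, crossing in $B^2$ boxes.
Each strip will contain a \emph{bundle} of $M$ curves.
We describe a horizontal bundle.
All bundles are built independently, and the vertical ones symmetrically.

Number the boxes along the strip by $1,\ldots,B$, and view them, in order, as the leaves of $B/M$ complete binary trees of depth $L$.
Each curve receives an independent uniform bit at every non-root node.
Its \emph{address} in a box is the string of $L$ bits on the path from the root to that leaf.
The curves of the bundle with a given address in a given box form a \emph{cell}.
In each cell with at least two curves, independently \emph{merge} one uniformly random pair.

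The curves cross each box as horizontal segments, ordered lexicographically by address.
Two of these segments coincide exactly when their curves are merged.
Between consecutive boxes, each curve is a straight segment.
For generic heights, no point lies on three distinct segments in such a gap, except at their ends.
Each segment, and each of its ends, is used by at most two curves.
So the curves form a $4$-fold packing.

\smallskip\noindent\emph{Two typical properties.}
The size of a cell is binomial with mean $1$, so it exceeds $\ell$ with probability at most $1/\lceil\ell\rceil!$.
There are at most $m^3$ cells.
Hence, with probability $1-o(1)$,
\begin{enumerate}
\item[(a)] every cell has at most $\ell$ curves.
\end{enumerate}

Two curves of a bundle \emph{agree} at a node if their bits coincide along the whole path from the root to that node.
In particular, they agree at every root.
For a fixed pair and a fixed tree, let $N_d$ be the number of nodes of depth $d$ at which they agree.
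This is a branching process whose offspring generating function sends $1+y$ to $1+y+y^2/4$.
By induction, $\Ex(1+1/L)^{N_d}\leq1+1/L+d/L^2\leq2$ for $d\leq L$.
Hence $\Pr(N_d\geq4L\ell)\leq2m^{-4}$.
There are at most $m^3$ choices of a pair, a tree and a depth.
So, with probability $1-o(1)$, every pair agrees at no more than $4\ell^3B/M$ nodes in total.

In each box and each gap, the intersection of two curves of a bundle is empty or connected.
They meet in a box only if they agree at that leaf.
They meet in the gap between consecutive leaves of one tree only if they agree at the lowest common ancestor of these leaves, since otherwise they lie in the same strict order at both ends of the gap.
Different gaps give different ancestors, and there are fewer gaps between trees than roots.
Hence, with probability $1-o(1)$,
\begin{enumerate}
\item[(b)] any two curves of a bundle intersect in at most $8\ell^3B/M\leq8m/(\ell^5M)$ components.
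\end{enumerate}

\smallskip\noindent\emph{Counting holes.}
Let $S$ and $T$ be sets of horizontal and vertical curves, respectively, with $|S|+|T|\leq m$.
Let $s_i$ and $t_j$ be their sizes in the $i$th horizontal and $j$th vertical bundles, and put $\sigma=\sum_is_i^2$ and $\tau=\sum_jt_j^2$.
By symmetry, assume $\sigma\geq\tau$.
Let $a_{ij}$ be the number of pairs from $S$ that are merged in the box $(i,j)$.
Then $\bigcup S$ and $\bigcup T$ share at most $\sum_{i,j}(s_i-a_{ij})t_j$ points.

For compact polygonal sets, the Mayer--Vietoris sequence gives $h(Y\cup Y')\leq h(Y)+h(Y')+b(Y\cap Y')$.
Apply this while adding the curves of $S$ one at a time, do the same for $T$, and then apply it to $\bigcup S$ and $\bigcup T$.
If (b) holds, we obtain
\begin{equation}
\label{eq:count}
h\Bigl(\bigcup(S\cup T)\Bigr)\leq|S||T|+\frac{8m\sigma}{\ell^5M}-\sum_{i,j}a_{ij}t_j.
\end{equation}
If $\min\{|S|,|T|\}<m/4$, then $|S||T|\leq3m^2/16$.
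As $\sigma\leq Mm$, the right-hand side of \eqref{eq:count} is then at most $7m^2/32\leq m^2/4-2m^2/M$.
From now on, assume $|S|,|T|\geq m/4$.
In particular, $\sigma\geq m^2/(16B)\geq m\ell^8/16$.

\smallskip\noindent\emph{Finding many merged pairs.}
Fix such $S$ and $T$.
The nonzero numbers $t_j$ lie in at most $\ell$ dyadic intervals.
So there is a $t$ for which $U=\{j\colon t\leq t_j<2t\}$ satisfies $t|U|\geq m/(8\ell)$.
Since $t^2|U|\leq\tau\leq\sigma$, we have $|U|\sigma\geq(t|U|)^2$, and hence
\[\mu_0:=\frac{|U|\sigma}{32M}\geq\frac{m^2}{2048\,\ell^2M}\geq\frac{m\ell^6}{2048}.\]

For every $i$ with $s_i\geq2$, choose $d_i$ with $s_i/4<2^{d_i}\leq s_i/2$, and condition on the bits of the $i$th horizontal bundle at depths up to $d_i$.
At a node $v$ of depth $d_i$, agreement splits the $s_i$ curves of $S$ into at most $2^{d_i}$ classes.
So we can select at least $s_i/4$ disjoint pairs of them that agree at $v$.
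For each $i$, each such $v$ and each selected pair, let $\xi$ be the number of leaves in $U$ below $v$ at which the pair agrees.

These variables depend on disjoint sets of unexposed bits, so they are independent.
Each leaf below $v$ is an agreement with probability $2^{d_i}/M$.
The expectations therefore add up to at least
\[\sum_{i\colon s_i\geq2}\frac{s_i}4\cdot\frac{s_i}{4M}\cdot|U|\geq\frac{(\sigma-B)|U|}{16M}\geq\mu_0.\]
Given agreement at one leaf, the expected number of leaves below $v$ at which the pair agrees is at most $1+\sum_{r=1}^L2^{r-1}2^{-r}\leq\ell$.
Thus $\Ex\xi^2\leq\ell\,\Ex\xi$.
By \eqref{eq:tail}, the sum of the variables exceeds $\mu_0/2$, except with probability at most $e^{-\mu_0/(8\ell)}$.

Now condition on all the bits, and suppose that this event and (a) hold.
A cell contributes at most $\ell/2$ to the sum.
So at least $\mu_0/\ell$ cells in the columns indexed by $U$ contain two curves of $S$.
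Each of them merges a pair from $S$ with probability at least $2/\ell^2$, independently of the others.
By \eqref{eq:tail}, at least $\mu_0/\ell^3$ of them do so, except with probability at most $e^{-\mu_0/(4\ell^3)}$.
In that case,
\begin{equation}
\label{eq:loss}
\sum_{i,j}a_{ij}t_j\geq\frac{t\mu_0}{\ell^3}\geq\frac{m\sigma}{256\,\ell^4M}.
\end{equation}

There are at most $m^{2m}=2^{2\ell m}$ choices of $S$ and $T$, and each has failure probability $e^{-\Omega(\ell^3m)}$.
So some outcome satisfies (a), (b), and \eqref{eq:loss} or its symmetric version for all choices with $|S|,|T|\geq m/4$.
For this outcome and large $m$, inequality \eqref{eq:count} gives
\[h\Bigl(\bigcup(S\cup T)\Bigr)\leq\frac{m^2}4-\frac{m\sigma}{512\,\ell^4M}\leq\frac{m^2}4-\frac{\ell^4m^2}{8192\,M}\leq\frac{m^2}4-\frac{2m^2}M.\]
This is the bound required in \eqref{eq:goal}.
\end{proof}

\end{document}
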